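\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\LHOM}[1]{\textsf{LHOM}(#1)}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\sep}{\mathbin{|}}

\title{An Elementary Proof of the Trichotomy for\\ Testing List $H$-Homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Fix an undirected graph $H$.
  Given a graph $G$ with lists and oracle access to a map $f:V(G)\to V(H)$, we wish to tell whether $f$ is a list homomorphism or far from being one.
  Yoshida determined for which $H$ this takes a constant, a sublinear or a linear number of queries.
  We give a short proof of this trichotomy that uses no universal algebra and quotes no result on property testing.
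  Its only nontrivial external ingredient is the fact that graphs with a conservative majority operation are bi-arc graphs.
\end{abstract}

\section{Introduction}
Let $H$ be a fixed finite undirected graph, possibly with loops.
Let $G$ be an $n$-vertex graph in which each vertex $v$ has a list $L(v)\subseteq V(H)$.
A \textit{list homomorphism} is a map $f:V(G)\to V(H)$ that sends edges to edges and has $f(v)\in L(v)$ for all $v$.
A tester for $\LHOM{H}$ knows $G$ and $L$, and must distinguish list homomorphisms from maps that are $\epsilon$-far from all of them by reading few values of $f$.

We reprove the classification of Yoshida~\cite{Y}, which is made up of two theorems.
\begin{theorem}\label{thr:constant}
  $\LHOM{H}$ has a constant-query tester iff each connected component of $H$ is a reflexive complete graph or an irreflexive complete bipartite graph.
\end{theorem}
\begin{theorem}\label{thr:sublinear}
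  $\LHOM{H}$ has a sublinear-query tester iff $H$ is a bi-arc graph.
  For all other $H$, a linear number of queries is necessary.
\end{theorem}
Here a single vertex without a loop counts as complete bipartite.
For connected $H$, Theorem~\ref{thr:constant} is the statement in~\cite{Y}.
For disconnected $H$, that statement has to be read componentwise, as above: two isolated loops, for example, admit a constant-query tester.
We also recover all the quantitative bounds of~\cite{Y}, with $O(1/\epsilon)$ in place of $O(1/\epsilon^2)$ in the constant case.

The main simplification is in the linear lower bound.
The proof in~\cite{Y} shows that testability is preserved by six constructions on relations and three on algebras.
It then finds linear equations in the resulting variety by tame congruence theory, and invokes the lower bound of Ben-Sasson, Harsha and Raskhodnikova~\cite{BHR}.
We instead obtain parity constraints from one gadget, a path with lists.
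The lower bound for parity constraints is then proved directly, by forcing a random half of the coordinates of a sparse code to be zero.
The two testers are simplified as well: each samples vertices and looks for two values that no list homomorphism takes together.

Apart from Hoeffding's inequality, we quote only Theorem~\ref{thr:bfhhm}, a graph-theoretic fact that identifies the bi-arc graphs.
It is weaker than the fact quoted at the same point in~\cite{Y}, namely that the variety of a non-bi-arc graph admits type~1.

\paragraph{Related works:}
Bhattacharyya and Yoshida~\cite{BY} gave a similar classification for Boolean constraint satisfaction problems.
Chen, Valeriote and Yoshida~\cite{CVY} extended the constant-query classification to all finite templates.
Both works are algebraic, and both rely on the lower bounds of~\cite{BHR,F}.

Several of our ingredients are known, and we include their proofs because they are short.
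Permutable triples and Lemma~\ref{lmm:majority} are due to Hell and Rafiey~\cite{HR}.
Building gadgets from walks that avoid each other is also standard~\cite{HR}, and gadgets for Boolean clauses over non-bi-arc graphs appear in work of Okrasa, Piecyk and Rz\k{a}\.zewski~\cite{OPR}.
The hardness proof in~\cite{HR} needs invertible pairs in addition to the triple; we use the symmetry of $H$ to work from the triple alone.
That bi-arc graphs have a conservative majority operation is proved in~\cite{BFHHM}, and Lemma~\ref{lmm:helly} is the argument of Baker and Pixley~\cite{BP}.
Section~\ref{sec:constant-lower} follows Fischer et al.~\cite{F}, with their induced matchings placed on a torus, and the matching argument in Section~\ref{sec:sublinear-upper} is a weighted form of theirs.
The codes of Lemma~\ref{lmm:code} are Gallager's~\cite{G}, and the idea of hiding a single violated constraint comes from~\cite{BHR}.

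\paragraph{Organization:}
Section~\ref{sec:pre} fixes the terminology.
The two directions of Theorem~\ref{thr:constant} are proved in Sections~\ref{sec:constant-upper} and~\ref{sec:constant-lower}, and those of Theorem~\ref{thr:sublinear} in Sections~\ref{sec:sublinear-upper} and~\ref{sec:sublinear-lower}.

\section{Preliminaries}\label{sec:pre}
We write $x\sim y$ when $x$ and $y$ are adjacent in $H$, and $[k]$ for $\{1,\dots,k\}$.

\paragraph{Testers and conflicts:}
As in~\cite{Y}, an instance comes with known weights $w(v)\ge0$ on $V(G)$ that sum to $1$.
A map $f$ is \textit{$\epsilon$-far} if it differs from every list homomorphism on a set of weight at least $\epsilon$.
A \textit{tester} accepts list homomorphisms and rejects $\epsilon$-far maps, each with probability at least $2/3$.
It is \textit{one-sided} if it never rejects a list homomorphism.
Only queries to $f$ are counted.
Our testers are one-sided and allow arbitrary weights.
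Our lower bounds hold for adaptive two-sided testers, uniform weights and some fixed $\epsilon>0$.
We assume that the instance has a list homomorphism, since otherwise no query is needed.

Vertices $u,v$ of $G$, possibly equal, are \textit{in conflict} if no list homomorphism agrees with $f$ on $\{u,v\}$.
This can be decided from $f(u)$ and $f(v)$, and it never happens when $f$ is a list homomorphism.

\paragraph{Bi-arc graphs and majority operations:}
Fix two points $p,q$ on a circle.
The graph $H$ is \textit{bi-arc} if each vertex $x$ can be given an arc $N_x$ containing $p$ but not $q$, and an arc $S_x$ containing $q$ but not $p$, so that for all $x,y$,
\[
  x\sim y \iff N_x\cap S_y=\emptyset .
\]
A \textit{conservative majority operation} of $H$ is a map $m:V(H)^3\to V(H)$ such that $m(x,y,z)\in\{x,y,z\}$, $m(x,y,y)=m(y,x,y)=m(y,y,x)=y$, and $m(x,y,z)\sim m(x',y',z')$ whenever $x\sim x'$, $y\sim y'$ and $z\sim z'$.
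\begin{theorem}[Brewster et al.~\cite{BFHHM}]\label{thr:bfhhm}
  A graph with a conservative majority operation is a bi-arc graph.
\end{theorem}

\begin{definition}[\cite{HR}]
  Write $x\sep yz$ if for some $\ell\ge0$ there are walks $x_0\dots x_\ell$, $y_0\dots y_\ell$ and $z_0\dots z_\ell$ in $H$, starting at $x$, $y$ and $z$, such that $x_\ell\ne y_\ell=z_\ell$ and
  \[
    x_t\not\sim y_{t+1},\qquad x_t\not\sim z_{t+1}\qquad\text{for all } 0\le t<\ell .
  \]
  The triple $x,y,z$ is \emph{permutable} if $x\sep yz$, $y\sep xz$ and $z\sep xy$.
\end{definition}
Note that $x\sep yz$ implies $x\notin\{y,z\}$; when $\ell\ge1$, this is because $y_1$ and $z_1$ are not adjacent to $x$.
Hence a permutable triple consists of distinct vertices, and its witnessing walks have $\ell\ge1$.

\section{Graphs That Admit Constant-Query Testers}\label{sec:constant-upper}
Call $H$ \textit{rectangular} if every walk with three edges has adjacent ends.
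By Lemma~\ref{lmm:rectangular} below, the next lemma gives the ``if'' direction of Theorem~\ref{thr:constant}.
\begin{lemma}\label{lmm:constant-upper}
  If $H$ is rectangular, then $\LHOM{H}$ has a one-sided tester with $O(1/\epsilon)$ queries.
\end{lemma}

\begin{lemma}\label{lmm:rectangular}
  $H$ is rectangular iff each of its components is a reflexive complete graph or an irreflexive complete bipartite graph.
\end{lemma}
\begin{proof}
  Such components are clearly rectangular.
  Conversely, if $H$ is rectangular, then by induction every odd walk has adjacent ends.
  In a bipartite component, odd walks join all vertices on opposite sides.
  In any other component they join every two vertices, equal or not.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lmm:constant-upper}]
  Draw $u$ according to $w$.
  Draw $v$ from the component $K$ of $G$ containing $u$, with probability $w(v)/w(K)$, and reject if $u$ and $v$ are in conflict.
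  We show that an $\epsilon$-far map is rejected with probability at least $\epsilon$, so that $\lceil2/\epsilon\rceil$ repetitions suffice.

  Let $d_K$ be the least weight on which $f|_K$ differs from a list homomorphism of $K$.
  Then $\sum_K d_K\ge\epsilon$.
  It is enough to show that each $u\in K$ is in conflict with vertices of $K$ of total weight at least $d_K$, for then the rejection probability is at least $\sum_K w(K)\cdot d_K/w(K)$.
  This is clear if $u$ is in conflict with itself, and hence with all of $K$.
  So let $g$ be a list homomorphism with $g(u)=f(u)$.

  Call vertices of $H$ \textit{twins} if they have the same neighbors.
  By rectangularity, vertices with a common neighbor are twins.
  So if two homomorphisms take twin values at a vertex, they do so at its neighbors, and thus on its whole component.
  If $v\in K$ is not in conflict with $u$, apply this to $g$ and a list homomorphism that agrees with $f$ on $\{u,v\}$.
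  We find that $f(v)$ lies in $L(v)$ and is a twin of $g(v)$.
  Replacing values by twins preserves edges, so we may replace $g(v)$ by $f(v)$ at all such $v$.
  The resulting list homomorphism of $K$ differs from $f$ only at vertices in conflict with $u$.
\end{proof}

\section{Graphs That Do Not Admit Constant-Query Testers}\label{sec:constant-lower}
The ``only if'' direction of Theorem~\ref{thr:constant} follows from the next lemma.
\begin{lemma}\label{lmm:constant-lower}
  If $H$ is not rectangular, then every tester for $\LHOM{H}$ makes $\Omega(\log n/\log\log n)$ queries.
\end{lemma}

\begin{lemma}\label{lmm:matchings}
  For all large $n$, some $n$-vertex bipartite graph has $2^{\Omega(\log n/\log\log n)}$ edge-disjoint induced matchings with at least $n/16$ edges each.
\end{lemma}
\begin{proof}
  Let $d$ be the largest even integer with $2(2d)^d\le n$, so $d=\Theta(\log n/\log\log n)$.
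  Choose a maximal set $F\subseteq\{\pm1\}^d$ with $|\langle a,b\rangle|\le d/2$ for all distinct $a,b\in F$.
  By Hoeffding's inequality, each vector excludes at most a $2e^{-d/8}$ fraction of $\{\pm1\}^d$, so $|F|\ge e^{d/8}/2$.

  Let both sides of the graph be copies of $\bbZ_{2d}^d$, and join $x$ on the left to $x+a$ on the right for all $a\in F$.
  Let $M_a$ consist of the edges $(x,x+a)$ with $\langle a,x\rangle\in[0,d/2)$ modulo $2d$.
  It covers a quarter of the vertices, and its right ends $y$ have $\langle a,y\rangle\in[d,3d/2)$.
  Any other edge $(x,x+b)$ from one of its left ends has $\langle a,x+b\rangle\in[-d/2,d)$, which is disjoint from $[d,3d/2)$ modulo $2d$.
  So $M_a$ is induced.
  Finally, take as many disjoint copies of this graph as fit in $n$ vertices, merge corresponding matchings, and pad with at most $n/2$ isolated vertices.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lmm:constant-lower}]
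  Choose $h_1\sim h_2\sim h_3\sim h_4$ with $h_1\not\sim h_4$; then $h_1\ne h_3$ and $h_2\ne h_4$.
  Let $G$ be the graph of Lemma~\ref{lmm:matchings}, with $t$ matchings.
  Give left vertices the list $\{h_1,h_3\}$, read as $1,0$, and right vertices the list $\{h_4,h_2\}$, read as $1,0$.
  The list homomorphisms are then the indicator functions of independent sets.

  Pick one of the $t$ matchings $M$ uniformly, and put $f=0$ on vertices outside it.
  In the first distribution, each edge of $M$ independently receives $(0,1)$ or $(1,0)$ with equal probability.
  As $M$ is induced, $f$ is a list homomorphism.
  In the second, each edge receives $(0,0)$ or $(1,1)$ in the same way.
  With probability $1-o(1)$, at least $n/64$ edges receive $(1,1)$, and then $f$ is $1/64$-far.

  Fixing the coins of a $q$-query tester suitably gives a binary decision tree of depth $q$ whose acceptance probabilities under the two distributions differ by at least $1/4$.
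  The whole tree mentions fewer than $2^q$ vertices, and these span fewer than $4^q$ edges.
  If $M$ contains none of those edges, the two distributions agree on those vertices.
  Hence $4^q/t\ge1/4$, and $q=\Omega(\log t)$.
\end{proof}

\section{Graphs That Admit Sublinear-Query Testers}\label{sec:sublinear-upper}
We turn to Theorem~\ref{thr:sublinear}, beginning with its ``if'' direction.
\begin{lemma}\label{lmm:sublinear-upper}
  If $H$ is bi-arc, then $\LHOM{H}$ has a one-sided tester with $O(\sqrt{n/\epsilon})$ queries.
\end{lemma}

\begin{lemma}\label{lmm:arcs}
  A bi-arc graph has no permutable triple.
\end{lemma}
\begin{proof}
  Among three intervals with a common point, one is \textit{covered}, that is, contained in the union of the other two: discard one that reaches farthest left and one that reaches farthest right.
  This applies to any three $N$-arcs and to any three $S$-arcs.

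  Take walks witnessing $x\sep yz$.
  We show by downward induction on $t<\ell$ that, among the arcs of $x_t,y_t,z_t$, neither $N_{x_t}$ nor $S_{x_t}$ is covered.
  At time $t+1$, one of $S_{y_{t+1}}$ and $S_{z_{t+1}}$ is covered, either because $y_\ell=z_\ell$ or by induction.
  Say $S_{y_{t+1}}\subseteq S_{x_{t+1}}\cup S_{z_{t+1}}$.
  Since $x_t\not\sim y_{t+1}$, some point lies in $N_{x_t}\cap S_{y_{t+1}}$.
  It is not in $S_{x_{t+1}}$, as $x_t\sim x_{t+1}$, so it is in $S_{z_{t+1}}$.
  Being in both $S_{y_{t+1}}$ and $S_{z_{t+1}}$, it is in neither $N_{y_t}$ nor $N_{z_t}$.
  So $N_{x_t}$ is not covered, and the argument for $S_{x_t}$ is symmetric.

  In a permutable triple $x,y,z$, none of $N_x,N_y,N_z$ would be covered, which is impossible.
\end{proof}

\begin{lemma}[\cite{HR}]\label{lmm:majority}
  A graph with no permutable triple has a conservative majority operation.
\end{lemma}
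\begin{proof}
  Call position $i$ of a triple $(x_1,x_2,x_3)$ \textit{excluded} if $x_i\sep x_jx_k$, where $\{i,j,k\}=\{1,2,3\}$.
  Let $m$ return the entry in the first position that is not excluded.
  Since $x\sep yy$ for $x\ne y$, the majority identities hold.

  Suppose that $x_r\sim x'_r$ for $r=1,2,3$, that $m$ selects $x_i$ and $x'_j$, and that $x_i\not\sim x'_j$.
  Then $i\ne j$ and $x_i\ne x_j$; let $k$ be the third position.
  If $x_i\sim x'_k$, the single step from $(x'_j,x'_i,x'_k)$ to $(x_j,x_i,x_i)$ shows that $x'_j$ is excluded, which it is not.
  So $x_i$ is adjacent to neither $x'_j$ nor $x'_k$.
  Walks excluding $x'_i$ would therefore extend by one initial step to walks excluding $x_i$.
  Hence $x'_i$ is not excluded, and $j<i$.
  By symmetry $i<j$, a contradiction.
\end{proof}

\begin{lemma}[\cite{BP}]\label{lmm:helly}
  Let $H$ have a conservative majority operation $m$.
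  If $U\subseteq V(G)$ contains no conflict, then some list homomorphism agrees with $f$ on $U$.
\end{lemma}
\begin{proof}
  This holds by definition for $|U|\le2$.
  Otherwise choose distinct $u_1,u_2,u_3\in U$ and, by induction, list homomorphisms $g_i$ that agree with $f$ on $U\setminus\{u_i\}$.
  Then $v\mapsto m(g_1(v),g_2(v),g_3(v))$ is as required.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lmm:sublinear-upper}]
  Give each vertex $v$ exactly $\lceil nw(v)\rceil$ tokens, so that there are at most $2n$ in all.
  Select each token independently with probability $\rho=\min\{1,3/\sqrt{\epsilon n}\}$.
  If more than $20\rho n$ are selected, accept.
  Otherwise query the owners of the selected tokens, and reject iff there is a conflict among them.
  This takes at most $60\sqrt{n/\epsilon}$ queries.

  Let $f$ be $\epsilon$-far.
  Take a maximal family of disjoint sets, each made of one or two tokens whose owners include a conflict.
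  By maximality, there is no conflict among the vertices that still have an unused token.
  By the three lemmas above, the other vertices have total weight at least $\epsilon$.
  So at least $\epsilon n$ tokens are used, and the family has at least $\epsilon n/2$ sets.
  The probability that none of them is fully selected is at most $(1-\rho^2)^{\epsilon n/2}\le e^{-9/2}$.
  By Markov's inequality, too many tokens are selected with probability at most $1/10$.
  Thus $f$ is rejected with probability greater than $2/3$.
\end{proof}

\section{Graphs That Do Not Admit Sublinear-Query Testers}\label{sec:sublinear-lower}
It remains to prove the lower bound in Theorem~\ref{thr:sublinear}.
\begin{lemma}\label{lmm:sublinear-lower}
  If $H$ is not bi-arc, then every tester for $\LHOM{H}$ makes $\Omega(n)$ queries.
\end{lemma}

A \textit{gadget} is a graph with lists and a tuple of terminal vertices.
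It \textit{defines} the relation formed by the restrictions of its list homomorphisms to the terminals.
Definable relations are closed under conjunction (glue terminals and intersect their lists), existential quantification (forget a terminal) and restriction of a coordinate (shrink a list).

\begin{lemma}\label{lmm:gadget}
  Let $T$ be a permutable triple, and name two of its vertices $0$ and $1$.
  Then every relation on $\{0,1\}$ is definable.
\end{lemma}
\begin{proof}
  \textit{The basic path.}
  Let $x,y,z$ be any ordering of $T$, and take walks witnessing $x\sep yz$.
  The first step of the walks witnessing $z\sep xy$ supplies a vertex $x_{-1}\sim x$ with $x_{-1}\not\sim z$.
  Consider the following three walks, each with $2\ell$ edges:
  \[
    \begin{array}{ccccccccc}
      x_0&\cdots&x_{\ell-1}&x_{\ell-2}&x_{\ell-3}&\cdots&x_{-1}&x_0\\
      y_0&\cdots&y_{\ell-1}&z_{\ell}&z_{\ell-1}&\cdots&z_{1}&z_0\\
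      z_0&\cdots&z_{\ell-1}&z_{\ell}&z_{\ell-1}&\cdots&z_{1}&z_0
    \end{array}
  \]
  (For $\ell=1$ the top row is $x_0,x_{-1},x_0$.)
  No entry of the top row is adjacent to a lower entry of the next column, because $x_t\not\sim y_{t+1}$ for $0\le t<\ell$ and $x_t\not\sim z_{t+1}$ for $-1\le t<\ell$.
  Take a path whose lists are these columns and whose terminals are its ends.
  A list homomorphism that starts at $x$ must follow the top row.
  So the path defines a relation $D_{xz}\subseteq T\times\{x,z\}$ with
  \[
    (x,x),\ (y,z),\ (z,z)\in D_{xz},\qquad (x,z)\notin D_{xz}.
  \]

  \textit{Relabeling.}
  The conjunction $D_{xz}(u,v)\wedge D_{xy}(v,u)$ defines the bijection $\{(x,x),(y,z)\}$ from $\{x,y\}$ to $\{x,z\}$.
  In other words, either entry of an ordered pair in $T$ can be exchanged for the third vertex.
  These exchanges connect all six ordered pairs, so every bijection between two-element subsets of $T$ is definable.
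  In particular, so is negation on $\{0,1\}$.
  Relabeling the second coordinate of $D_{xz}$ gives, for each $x\in T$, a definable relation $P_x\subseteq T\times\{0,1\}$ that contains $(x,1)$ and both pairs $(y,0)$ with $y\ne x$, but not $(x,0)$.

  \textit{Clauses.}
  If $(y,1)\in P_x$ for some $y\ne x$, restrict the first coordinate of $P_x$ to $\{x,y\}$.
  Otherwise each $P_x(u,\alpha)$ says that $\alpha=1$ iff $u=x$, and we take $\exists u\,(P_x(u,\alpha)\wedge P_y(u,\beta))$ with $x\ne y$.
  In both cases we get a binary relation with exactly three of its four possible pairs.
  After relabeling, it is the relation $\alpha\le\beta$ on $\{0,1\}$.
  Now
  \[
    \exists u\,\exists(\alpha_x)_{x\in T}\ \bigwedge_{x\in T}\bigl(P_x(u,\alpha_x)\wedge\alpha_x\le\beta_x\bigr)
  \]
  defines $\bigvee_{x\in T}\beta_x$.
  Indeed, $u=x$ forces $\beta_x=1$; and if $\beta_x=1$, we may take $u=x$, $\alpha_x=1$ and the other two $\alpha$'s zero.
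  With negation we obtain all clauses of at most three literals.
  Every Boolean relation is an existentially quantified conjunction of such clauses.
\end{proof}

We next construct a hard system of parity constraints.
Put $b=4000$ and $\delta=1/(4b^2)$, and let $k$ be a large multiple of $1000$.
We identify a binary vector with its support.

\begin{lemma}[\cite{G}]\label{lmm:code}
  There is a code $C\subseteq\bbF_2^k$, defined by $k/1000$ parity checks on at most $b$ coordinates each, whose nonzero words all have more than $\delta k$ ones.
\end{lemma}
\begin{proof}
  Give each coordinate four sockets and each check $b$ slots, and match the $4k$ sockets to the $4k$ slots uniformly at random.
  A check adds up the coordinates in its slots modulo $2$.
  If a set of size $s\le\delta k$ is a codeword, its $4s$ sockets can be paired so that each pair shares a check.
  There are $1\cdot3\cdots(4s-1)\le(2s)^{2s}$ pairings.
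  Placing the sockets one at a time, with at least $3k$ slots always free, shows that a given pairing has this property with probability at most $(b/3k)^{2s}$.
  So the expected number of nonzero codewords of size at most $\delta k$ is at most
  \[
    \sum_{1\le s\le\delta k}\Bigl(\frac{ek}{s}\Bigr)^{s}\Bigl(\frac{2sb}{3k}\Bigr)^{2s}
    \le\sum_{s\ge1}\Bigl(\frac e9\Bigr)^s<1.\qedhere
  \]
\end{proof}

\begin{lemma}\label{lmm:hard}
  There is a set $Z\subseteq[k]$ with the following property, where $C_0=\{c\in C: c|_Z=0\}$.
  Any algorithm that accepts each word of $C_0$ with probability at least $2/3$, and each word of $C\setminus C_0$ with probability at most $1/3$, makes at least $k/20$ queries.
\end{lemma}
\begin{proof}
  Choose $Z$ uniformly at random.
  For a fixed vector $u$, Hoeffding's inequality shows that $|u\cap Z|-|u\setminus Z|$ exceeds $k/20$ with probability at most $e^{-k/800}$.
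  The dual code $C^\perp$ has at most $2^{k/1000}=o(e^{k/800})$ words.
  So we can fix $Z$ with $|Z|\ge k/2$ and
  \begin{equation}\label{eq:balanced}
    |u\cap Z|\le|u\setminus Z|+k/20\qquad\text{for all }u\in C^\perp .
  \end{equation}
  For $i\in Z$, let $C_i=\{c\in C: c\cap Z=\{i\}\}$.
  These sets are disjoint, and each is empty or a coset of $C_0$.

  We claim that if $|Q|<k/20$, then for more than half of the $i\in Z$ some word of $C_i$ vanishes on $Q$.
  Let $W$ be the space of dual words supported in $Z\cup Q$, and let $J\subseteq Z$ consist of the coordinates in $Z$ on which $W$ is not identically zero.
  A uniformly random word of $W$ has $|J|/2$ ones in $Z$ on average, and by~\eqref{eq:balanced} it never has more than $k/10$.
  Hence $|J\cup Q|<k/5+k/20\le|Z|/2$.
  Let $i\in Z\setminus(J\cup Q)$.
  As a linear function on $C$, coordinate $i$ is not a sum of other coordinates in $Z\cup Q$, since that would put $i$ in $J$.
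  So some codeword is $1$ at $i$ and $0$ on the rest of $Z\cup Q$, which proves the claim.

  Suppose that the algorithm makes fewer than $k/20$ queries.
  Fix its coins, and let $A_0$ and $A_1$ count the words it accepts in $C_0$ and in $\bigcup_{i\in Z}C_i$, respectively.
  Consider an accepting leaf of its decision tree, with query set $Q$.
  Adding a word of $C_i$ that vanishes on $Q$ maps the words of $C_0$ reaching this leaf injectively to words of $C_i$ reaching it.
  Summing over the leaves and using the claim gives $A_1\ge\frac{|Z|+1}{2}A_0$.
  Averaging over the coins,
  \[
    \tfrac13|Z|\,|C_0|\ \ge\ \mathbf{E}[A_1]\ \ge\ \tfrac{|Z|+1}{2}\,\mathbf{E}[A_0]\ \ge\ \tfrac13(|Z|+1)\,|C_0|,
  \]
  a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lmm:sublinear-lower}]
  By Theorem~\ref{thr:bfhhm} and Lemma~\ref{lmm:majority}, $H$ has a permutable triple.
  Lemma~\ref{lmm:gadget} therefore provides gadgets of constant size for the parity checks on at most $b$ bits.
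  Form $G$ from one vertex for each coordinate of $C$ by attaching a fresh gadget for each check.
  Give the coordinates in $Z$ the list $\{0\}$ and the other coordinates the list $\{0,1\}$.
  This uses $O(k)$ vertices, so for every large $n$ we can choose $k=\Theta(n)$ and pad $G$ to $n$ vertices with isolated ones.
  Every list homomorphism of $G$ restricts to a word of $C_0$ on the coordinates.

  For each gadget and each even assignment to its terminals, fix an extension to the gadget.
  Every $c\in C$ then extends to a map $f_c$ on $V(G)$, with fixed list values on the padding.
  Each value of $f_c$ depends on at most $b$ bits of $c$.
  If $c\in C_0$, then $f_c$ is a list homomorphism.
  If $c\in C\setminus C_0$, then $c$ differs from every word of $C_0$ in more than $\delta k$ places, so $f_c$ is $\epsilon$-far for a constant $\epsilon>0$ depending only on $H$.
  A tester with $q$ queries thus gives an algorithm as in Lemma~\ref{lmm:hard} with at most $bq$ queries.
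  Hence $q\ge k/(20b)=\Omega(n)$.
\end{proof}

\end{document}
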